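# Infinite Dimensional Multiplicity Free Spaces: A Criterion and a Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Direct limits of Gelfand pairs are multiplicity free, but so are many direct limits of pairs that are not Gelfand pairs. We determine which direct limits $(G,K)$ are multiplicity free when $K$ is a product of a compact Lie group with infinite classical groups and the Lie algebra of $G$ consists of tensors of order at most two. The group $G$ need not be reductive or nilpotent. The condition is that certain finite dimensional contractions of $(G,K)$ be Gelfand pairs. Each infinite classical factor of $K$ then satisfies an asymptotic commutativity condition, or belongs to a Grassmann series, or belongs to one of twelve exceptional series. In particular we obtain a converse to Neretin's sphericity theorem.

## 1. Introduction

A Lie group $G$ and a compact subgroup $K$ form a Gelfand pair just when no irreducible unitary representation of $G$ has two independent $K$-fixed vectors. The classification of these pairs is due to Krämer, Brion and Mikityuk for reductive $G$, and to Vinberg and Yakimova in general; see [Kr], [V], [Y], [W1]. The same condition makes sense for a direct limit $(G,K)=\varinjlim(G_n,K_n)$. When it holds we call $(G,K)$ *multiplicity free*. Olshanski's term is *spherical*.

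Two sources of such pairs are known. The first is direct limits of Gelfand pairs [O]. Wolf constructed $L^2$ spaces and regular functions on these limits, for compact symmetric spaces and for commutative nilmanifolds ([W2], [W3], [W4]). The second source has no finite dimensional analog. Nessonov [Ns] found that the diagonal $O(\infty)$ is spherical in a product of any number of copies of $GL(\infty,\mathbb R)$. Neretin [N1] asked how far such statements extend. He proved sphericity for all "pure" pairs of classical groups, where elements with disjoint supports commute. These results give sufficient conditions, and we know of no earlier converse.

Here we give a necessary and sufficient condition for *quadratic pairs* (Definition 2.1). In such a pair $K=L\times U$, where $L$ is compact and $U$ is a finite product of groups $O(\infty)$, $U(\infty)$, $Sp(\infty)$. The Lie algebra $\mathfrak g=\mathfrak g^0+\mathfrak g^1+\mathfrak g^2$ consists of scalars, vectors and matrices for $U$. We assume that the pair is *reduced*, which can always be arranged by dividing out a subgroup that acts trivially in all spherical representations. Dropping from the bracket of $(\mathfrak g^1+\mathfrak g^2)/\mathfrak u$ all terms that involve a summation over indices gives a 2-step nilpotent Lie algebra $\mathfrak q^+$. The *contraction* of $G_n$ is $Q_n=(G_0\times U_n)\ltimes\exp\mathfrak q_n^+$.

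**Theorem 1.1.** *For a reduced quadratic pair $(G,K)$ the following are equivalent.*

(a) *$(G,K)$ is multiplicity free.*

(b) *$(G,K)$ is commutative: for every continuous $K$-bi-invariant function $F$ and all $g,h\in G$,*
$$\lim_{N\to\infty}\int_{K_N}F(gkh)\,dk=\lim_{N\to\infty}\int_{K_N}F(hkg)\,dk .$$

(c) *$(Q_n,K_n)$ is a Gelfand pair for every $n$.*

This reduces the problem to the finite dimensional classification. One can be more explicit. Call a factor $U[j]$ of $U$ *passive* if its vectors in $\mathfrak g^1$ commute with all vectors of orthogonal support. That is automatic when $\mathfrak g^1=0$. Let $\mathfrak s_j$ be the subalgebra generated by the tensors that involve $U[j]$.

**Theorem 1.2.** *Let $(G,K)$ be a multiplicity free reduced quadratic pair, and suppose that $U[j]$ is not passive. Then $\mathfrak s_j$ is an ideal centralized by the other factors of $U$. It is a central extension of the limit of one of the following series.*

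*Grassmann series: $\mathfrak u(p+n;\mathbb F)$ or $\mathfrak u(p,n;\mathbb F)$, where $U_n[j]=U(n;\mathbb F)$ and $p\geqq1$ is fixed.*

*Exceptional series: one of the twelve entries of Table* (1.3).

**(1.3)**

| | $U_n[j]$ | compact | noncompact | nilpotent, $\mathfrak u_n[j]\ltimes(\cdots)$ |
|---|---|---|---|---|
| 1 | $O(n)$ | $\mathfrak o(n+1)\oplus\mathfrak o(n)$ | $\mathfrak o(1,n)\oplus\mathfrak o(n)$ | $\mathbb R^n+\Lambda^2\mathbb R^n$ |
| 2 | $U(n)$ | $\mathfrak u(n+1)\oplus\mathfrak u(n)$ | $\mathfrak u(1,n)\oplus\mathfrak u(n)$ | $\mathbb C^n+\mathfrak u(n)$ |
| 3 | $U(n)$ | $\mathfrak o(2n+1)$ | $\mathfrak o(1,2n)$ | $\mathbb C^n+\Lambda^2\mathbb C^n$ |
| 4 | $Sp(n)$ | $\mathfrak u(2n+1)$ | $\mathfrak u(1,2n)$ | $\mathbb H^n+\mathrm{Herm}(n;\mathbb H)$ |

**Theorem 1.4.** *A reduced quadratic pair with $L=\{1\}$ is multiplicity free if and only if*

(i) *every factor of $U$ is passive, Grassmann or exceptional, and*

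(ii) *$\mathfrak g^0$ is abelian and annihilates $S(\mathfrak q^+_n)^{U_n}$ for every $n$.*

*In that case every Grassmann factor has $p=1$ and $\mathbb F\ne\mathbb H$.*

The proof also shows that every multiplicity free reduced quadratic pair has, near the identity, the same double coset convolution as a direct limit of Gelfand pairs (Proposition 7.2). Tensors of order three or more are not treated here.

Sections 2 and 3 contain the general setup. In Section 4 we prove that there are enough representations to separate double cosets. That gives (a) $\Rightarrow$ (c) in Section 5. The structure theory is in Section 6, and we use it to prove (c) $\Rightarrow$ (b) in Section 7.

## 2. Quadratic Pairs

In this section we define the class of pairs and put coordinates on their Lie algebras.

### 2.1. Definitions.

Fix $D=D_1\oplus\dots\oplus D_s$, where each $D_j$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$ and has identity element $e_j$. Let $V_n=D^n$ with its usual hermitian form, and $V=\bigcup V_n$. For a $D$-submodule $E$ write $U(E)$ for the group of finitary unitary matrices that fix $E^\perp$. Put $U_n=U(V_n)$ and $U=U(V)$. The factor of $U$ that acts on $V[j]=e_jV$ is $U[j]$. Fix a compact Lie group $L$ and put $K_n=L\times U_n$.

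**Definition 2.1.** A *quadratic pair* is the limit $(G,K)$ of an increasing sequence of Lie groups $G_n\supset K_n$, $n\geqq0$, with $G_n/K_n$ connected, such that the following hold.

(P1) $G_n$ commutes with $U(V_n^\perp)$.

(P2) As a $U$-module $\mathfrak g=\mathfrak g^0\oplus\mathfrak g^1\oplus\mathfrak g^2$, where $\mathfrak g^d$ is a direct summand of a finite multiple of the real tensor power $V^{\otimes d}$, and $\mathfrak u\subset\mathfrak g^2$. If $\mathfrak g(E)$ denotes the tensors supported on $E$, then $\mathfrak g_n=\mathfrak g(V_n)$.

(P3) If $E\perp E'$ then $[\mathfrak g^a(E),\mathfrak g^b(E')]\subset\mathfrak g^{a+b}$, where $\mathfrak g^d=0$ for $d>2$. $\diamondsuit$

Thus $\mathfrak g^0$ is the Lie algebra of $G_0$. Conditions (P1) and (P2) force $G_n$ to be closed in $G_{n+1}$. Condition (P3) only excludes terms such as $\mathrm{tr}(x)x'$ from the bracket. We follow the convention of [O] and use $U(n)$ and $GL(n)$ in place of $SU(n)$ and $SL(n)$. With that convention, and up to coverings, the class contains the symmetric pairs of [O], the "finite" pairs of [N1], and the direct systems tabulated in [W4].

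Representations and functions are called continuous if they are continuous on every $G_n$. All representations are assumed continuous. Let $C$ be the centralizer of $\mathfrak g^1+\mathfrak g^2$ in $G$. It commutes with $U$, and its Lie algebra lies in $\mathfrak g^0$.

**Definition 2.2.** The pair is *reduced* if every $c\ne1$ in $C$ moves a $U$-fixed vector in some unitary representation of $G$. $\diamondsuit$

The elements of $C$ that move no such vector form a closed normal subgroup. It acts trivially in every representation generated by $K$-fixed vectors, and the quotient by it is a reduced quadratic pair. So nothing is lost by considering reduced pairs.

### 2.2. Coordinates.

The next lemma is an instance of the usual coordinatization of root graded Lie algebras.

**Lemma 2.3.** *There are a finite dimensional associative real algebra $A$ with involution, containing $D$ as a unital $*$-subalgebra, a finite dimensional left $A$-module $M$, and a hermitian form $\beta:M\times M\to A$ with $\beta(am,m')=a\beta(m,m')$, such that the following hold. We have $\mathfrak g_n^1=M^n$. The space $\mathfrak g^2_n$ consists of the skew hermitian $n\times n$ matrices over $A$, and $\mathfrak u_n$ of those over $D$. For matrices $x,x'$ and vectors $v,w$,*
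$$
\begin{aligned}
&[x,x']=xx'-x'x+\tau(x,x'),\qquad [x,v]=xv,\\
&[v,w]=\bigl(\beta(v_i,w_k)-\beta(w_i,v_k)\bigr)_{ik}+\textstyle\sum_i\delta(v_i,w_i).
\end{aligned}\tag{2.4}
$$
*Here $\tau$ and $\delta$ take values in $\mathfrak g^0$, and $\tau(x,x')$ is a sum of terms bilinear in $(x_{ik},x'_{ki})$. The group $G_0$ acts entrywise, by automorphisms of $(A,M,\beta)$ that fix $D$. The values of $\tau$ act trivially on $A$ and $M$. Those of $\delta$ act trivially on $A$, and*
$$\delta(m,m')m''=\beta(m'',m')m-\beta(m'',m)m'.\tag{2.5}$$

**Proof.** Restrict to the real orthogonal group $O(\infty)\subset U$. Then
$$\mathfrak g^1=M\otimes\mathbb R^\infty,\qquad \mathfrak g^2=(A^+\otimes\Lambda^2\mathbb R^\infty)\oplus(A^-\otimes S^2\mathbb R^\infty).$$
Put $A=A^+\oplus A^-$ with $*=\pm1$ on $A^\pm$. By the first fundamental theorem of invariant theory, the bracket is a combination of permutations and contractions of indices. Condition (P3) excludes contraction of the two indices of a single matrix. That gives (2.4) for some bilinear operations, with $(ab)^*=b^*a^*$ and $\beta(m,m')^*=\beta(m',m)$.

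Write $m_i$ for the vector with entry $m$ in place $i$, and $a_{ik}=aE_{ik}-a^*E_{ki}$. Apply the Jacobi identity to
$$(a_{12},b_{23},c_{34}),\qquad (a_{12},b_{23},m_3),\qquad (a_{12},m_2,m'_3),\qquad (m_1,m'_1,m''_2).$$
This gives associativity, the module law, $\beta(am,m')=a\beta(m,m')$, and (2.5). Taking the third element with support far from the first two gives the other statements on $\tau$ and $\delta$. Since $\mathfrak u$ acts on tensors in the standard way, its entries form a unital copy of $D$. The statement on $G_0$ holds because $G_0$ commutes with $U$. $\square$

**Lemma 2.6.** *For $N\geqq n$ the group $G_n$ acts linearly on $X_N=M\oplus A^N$, compatibly in $n$ and $N$. An element $g$ preserves $X_n$ and acts on each further copy of $A$ by an automorphism $\alpha(g)$ that fixes $D$. The group $U_n$ acts trivially on $M$ and by matrix multiplication on $A^n$. The action of $\mathfrak g^1+\mathfrak g^2$ depends only on $(A,M,\beta)$. The kernel of the action of $G$ on $X=\bigcup X_N$ is $C$.*

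**Proof.** Identify $X_N$ with the $(-1)$-eigenspace in $\mathfrak g_{N+1}$ of the sign change in coordinate $N+1$, and let $G_n$ act by $\mathrm{Ad}$. The formulas for the action follow from (2.4), because $G_0$, $U_n$ and $\exp(\mathfrak g^1_n+\mathfrak g^2_n)$ generate $G_n$. If $g\in G_n$ acts trivially on $X$, it fixes these eigenspaces and all vectors and matrices supported on $V_n^\perp$. Those elements generate $\mathfrak g^1+\mathfrak g^2$, so $g\in C$. The converse is clear. $\square$

### 2.3. The Contraction.

For $a\in A$ let $\operatorname{Tr}(a)$ be the sum of the traces of left and right multiplication by $a$. Put
$$\bar A=\{a\mid \operatorname{Tr}(ad)=0\text{ for all }d\in D\}.$$
Then $A=D\oplus\bar A$, and $\bar A$ is a $D$-bimodule stable under $*$ and $G_0$. Let $\bar\beta$ be the $\bar A$-component of $\beta$.

Put $\mathfrak q^+=\mathfrak q^1\oplus\mathfrak q^2$, where $\mathfrak q^1=\mathfrak g^1$ and $\mathfrak q^2$ consists of the skew hermitian matrices over $\bar A$. Its only nonzero bracket is
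$$[v,w]=\bigl(\bar\beta(v_i,w_k)-\bar\beta(w_i,v_k)\bigr)_{ik},\qquad v,w\in\mathfrak q^1.\tag{2.7}$$
This defines $Q_n=(G_0\times U_n)\ltimes\exp\mathfrak q_n^+$, with Lie algebra $\mathfrak q_n$.

Choose an $L$-stable complement $\mathfrak m^0$ to $\mathfrak l$ in $\mathfrak g^0$. Then $\mathfrak m=\mathfrak m^0\oplus\mathfrak q^+$ is a $K$-stable complement to $\mathfrak k$ in both $\mathfrak g$ and $\mathfrak q$. On elements of $\mathfrak m$ with orthogonal supports the two brackets have the same $\mathfrak m$-component.

Any $D$-linear map $\xi:V_N\to V_n$ acts on $\mathfrak m_N$ by $v\mapsto\xi v$, $t\mapsto\xi t\xi^*$, and the identity on $\mathfrak m^0$. It commutes with $L$ and preserves the $\mathfrak m$-component of the bracket of $\mathfrak q$. We fix inner products on $\mathfrak m^0$, $M$ and $\bar A$ that are invariant under $L$, the involution, and multiplication by unitary elements of $D$.

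We use the following facts from [V] and [R].

**Proposition 2.8.** *Let $H$ be a Lie group and $B$ a compact subgroup with $H/B$ connected. Then $(H,B)$ is a Gelfand pair if and only if $S(\mathfrak h/\mathfrak b)^B$ is Poisson commutative. This condition depends only on the complexifications of $\mathfrak h$ and $\mathfrak b$.*

In particular the condition passes to subalgebras of $\mathfrak h$ that contain $\mathfrak b$. It can also be tested on $\mathfrak b$-fixed vectors in irreducible unitary representations of the simply connected group of $\mathfrak h$. Indeed, such a representation with a nonzero $\mathfrak b$-fixed vector factors through a group in which $\mathfrak b$ generates a compact subgroup.

## 3. Convolution in the Limit

Here we describe the limits in Theorem 1.1(b). The first lemma is a form of the multiplicativity phenomenon of Ismagilov and Olshanski; see [O], [N1], [N3]. Given $n$, let $\theta\in U_{2n}$ exchange the first $n$ coordinates with the next $n$, and write $h^\theta=\theta h\theta^{-1}$.

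**Lemma 3.1.** *If $F$ is continuous and $K$-bi-invariant, and $g,h\in G_n$, then*
$$\lim_{N\to\infty}\int_{K_N}F(gkh)\,dk=\int_LF(g\,l\,h^\theta)\,dl.$$

**Proof.** For $u\in U$ the value $F(gluh)$ depends only on $l$ and the $U(V_n^\perp)$-double coset of $u$. That double coset is determined by the upper left $n\times n$ corner of $u$, and it meets the compact group $U_{2n}$. So $F(gluh)$ is a continuous function of $l$ and the corner. The corner of a random element of $U_N$ tends to $0$ in probability, and $\theta$ has corner $0$. $\square$

Thus $(G,K)$ is commutative just when
$$\int_LF(g\,l\,h^\theta)\,dl=\int_LF(h^\theta\,l\,g)\,dl\qquad(g,h\in G_n)\tag{3.2}$$
for all $n$ and $F$. Note that a direct limit of Gelfand pairs is commutative.

**Lemma 3.3.** *Every continuous $K_n$-bi-invariant function on $G_n$ extends to a continuous $K$-bi-invariant function on $G$.*

**Proof.** By Tietze's theorem it suffices to show that $K$-conjugate points $x,x'\in G_n/K_n$ are $K_n$-conjugate. We may assume $x'=kx$ with $k\in U_N$ and $N>2n$. Let $E=V_N\cap V_n^\perp$. Both $U(E)$ and $U(kE)$ fix $x'$. They generate $U(E+kE)$, because $E\cap kE$ has a nonzero component in every $V[j]$. Choose $k'\in U(E+kE)$ with $k'kE=E$. Then $k'k\in U_n\times U(E)$ carries $x$ to $x'$, and $U(E)$ fixes $x$. $\square$

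**Lemma 3.4.** *Suppose that for each $n$, (3.2) holds for $g,h$ in a neighborhood of $1$ in $G_n$ and all continuous $K_{2n}$-bi-invariant $F$ on $G_{2n}$. Then $(G,K)$ is commutative.*

**Proof.** If $F$ is real analytic then both sides of (3.2) are analytic functions of $(g,h)$, bi-invariant under $K_n$ in each variable. So they agree everywhere. Analytic bi-invariant functions approximate the continuous ones uniformly on compact sets. $\square$

**Proposition 3.5.** *If $(G,K)$ is commutative then it is multiplicity free. If it is multiplicity free then (3.2) holds for every coefficient $F(g)=\langle\pi(g)u,u'\rangle$ of a unitary representation with $u,u'$ fixed by $K$.*

**Proof.** Let $P$ be the projection on the $K$-fixed vectors. It is the strong limit of the averages over the $K_N$. So (3.2) for these coefficients says that the operators $P\pi(g)P$ commute. If $\pi$ is irreducible they form an irreducible self adjoint family on the range of $P$. This proves the first statement.

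For the second we may take $\pi$ separable. Decompose it over a maximal abelian subalgebra of its commutant. There are only countably many $G_n$, so this expresses $\pi$ as a direct integral of continuous irreducible representations of $G$. A $K$-fixed vector has $K$-fixed components almost everywhere, and (3.2) holds for each component. $\square$

## 4. Separation of Double Cosets

We now show that there are enough spherical representations. The Gaussian representations used here are of the kind introduced in [O] and [Ns]. The device of recovering traces of words from a determinant, by using many copies, was applied to conjugacy classes in [N2].

**Theorem 4.1.** *Let $(G,K)$ be reduced and fix $n$. There is a compact $K_n$-bi-invariant neighborhood $\mathcal O$ of $K_n$ in $G_n$ such that the coefficients $\langle\pi(g)u,u'\rangle$, with $\pi$ unitary and $u,u'$ fixed by $U$, separate the $U_n$-double cosets in $\mathcal O$. If $C=\{1\}$ they separate all $U_n$-double cosets in $G_n$.*

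**Proof.** *Step 1: the representations.* Enlarge $X_N$ by a summand $\mathbb R$ on which $G$ acts trivially, so that $X_0=M\oplus\mathbb R$. Choose inner products on $X_0$ and $A$, with left multiplication by unitary elements of $D$ orthogonal on $A$. The algebra
$$\mathcal E=\mathrm{End}(X_0)\oplus\mathrm{End}_D(A)$$
acts on $X_n=X_0\oplus A^n$ and is closed under transposition. The orthogonal transformations of $X_n$ that commute with $\mathcal E$ form the group $\{\pm1\}\times U_n$.

Fix $m\geqq1$. For a complex symmetric operator $Z$ with positive definite real part, let $\gamma_Z$ be the positive multiple of $\exp(-\frac12\langle Zx,x\rangle)$ that has $L^2$ norm $1$. Let $\mathcal S$ be the set of such operators on $A\otimes\mathbb R^m$ whose entries lie in $\mathrm{End}_D(A)_{\mathbb C}$. The group $G$ acts on $\mathcal S$ by $g\cdot Z=\alpha(g)^{-T}Z\alpha(g)^{-1}$.

Thus $G_N$ has a natural unitary representation on
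$$\mathcal H_N=L^2\bigl(\mathcal S\times(X_N\otimes\mathbb R^m)\bigr).$$
Multiplication by $\gamma_Z$ in the new variable is a $G_N$-equivariant isometry $\mathcal H_N\to\mathcal H_{N+1}$. The direct limit is a unitary representation of $G$, and every vector of $\mathcal H_0$ is $U$-fixed.

*Step 2: their coefficients.* Suppose that $g,g'\in G_n$ are not separated. Use the vectors $\varphi(Z)\gamma_Y$ and $\varphi'(Z)\gamma_{Y'}$ of $\mathcal H_0$, where $\varphi,\varphi'\in C_c(\mathcal S)$ and $Y,Y'$ act on $X_0\otimes\mathbb R^m$. Up to a positive factor that depends only on $\alpha(g)$, the coefficient is
$$\int_{\mathcal S}\varphi(Z)\,\overline{\varphi'(g\cdot Z)}\,\kappa_g\,dZ.$$
Here $\kappa_g$ is the inner product of the $g$-translate of $\gamma_{(Y,Z)}$ with $\gamma_{(Y',g\cdot Z)}$ in $L^2(X_n\otimes\mathbb R^m)$. It is continuous in $Z$ and never zero.

Varying $\varphi,\varphi'$ shows that $g\cdot Z=g'\cdot Z$ for all $Z$. For $m=2$ this says that $\alpha(g')^{-1}\alpha(g)$ is orthogonal and commutes with $\mathrm{End}_D(A)$. So it is left multiplication by an element of $D$. It fixes $1$, so $\alpha(g)=\alpha(g')$. It follows that $\kappa_g=\kappa_{g'}$.

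Evaluating the Gaussian integral, we see that
$$|\det g|^{-m}\det(S+g^TRg)=|\det g'|^{-m}\det(S+g'^TRg')\tag{4.2}$$
for $S=(Y,Z)$ and $R=(\overline{Y'},\overline{g\cdot Z})$. These pairs $(S,R)$ contain an open subset of a real form of the space of all pairs of symmetric $m\times m$ matrices over $\mathcal E_{\mathbb C}$. So (4.2) holds for all such pairs. Taking $R=0$ gives $|\det g|=|\det g'|$. Replacing $S$ by $S^{-1}$ and expanding the logarithm gives
$$\operatorname{tr}(Sg^TRg)^r=\operatorname{tr}(Sg'^TRg')^r\qquad(r\geqq1).$$

Given $b_i,c_i\in\mathcal E$, take $m=2r$, read indices modulo $2r$, and put
$$S=\sum_i s_i(b_i\otimes E_{2i-1,2i}+b_i^T\otimes E_{2i,2i-1}),\qquad R=\sum_i t_i(c_i\otimes E_{2i,2i+1}+c_i^T\otimes E_{2i+1,2i}).$$
The coefficient of $s_1t_1\cdots s_rt_r$ in $\operatorname{tr}(Sg^TRg)^r$ is
$$2r\operatorname{tr}(b_1g^Tc_1g\cdots b_rg^Tc_rg).$$
So all words in the operators $b$ and $g^Tcg$, with $b,c\in\mathcal E$, have the same traces as the corresponding words for $g'$.

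Traces of words separate the orbits of the orthogonal group on tuples of matrices closed under transposition [P]. Hence there is an orthogonal $k$ that commutes with $\mathcal E$ and satisfies $kg^Tcgk^{-1}=g'^Tcg'$ for all $c\in\mathcal E$. Then $h=g'kg^{-1}$ satisfies $h^Tch=c$ for all $c\in\mathcal E$. So $h$ and $k$ both lie in $\{\pm1\}\times U_n$.

Their signs agree, because $g$ and $g'$ fix the summand $\mathbb R$. Multiplying both by $-1$ if necessary, we may assume $h,k\in U_n$. Now $g'$ and $hgk^{-1}$ agree on $X_n$ and have the same $\alpha$. By Lemma 2.6,
$$g'\in U_n\,cg\,U_n\quad\text{for some } c\in C\cap G_n.$$
This proves the theorem when $C=\{1\}$.

*Step 3: the kernel.* Let $T_\pi(g)$ be the compression of $\pi(g)$ to the $U$-fixed vectors. Suppose that no neighborhood $\mathcal O$ works. By Step 2 there are $g_i\in K_n\omega_iK_n$ with $\omega_i\to1$, and $c_i\neq1$ in a compact subset of $C\cap G_n$, such that $\pi(c_i)T_\pi(g_i)=T_\pi(g_i)$ for all $\pi$. After conjugating $c_i$ by an element of $L$ we have
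$$\pi(c_i)T_\pi(\omega_i)=T_\pi(\omega_i).$$
The same holds for the powers of $c_i$. A Lie group has no small subgroups, so after passing to powers and to a subsequence we may assume $c_i\to c\ne1$. But $T_\pi(\omega_i)\to1$ strongly. So $c$ fixes all $U$-fixed vectors, contrary to Definition 2.2. $\square$

## 5. Passage to the Contraction

**Proposition 5.1.** *If a reduced quadratic pair is multiplicity free, then every $(Q_n,K_n)$ is a Gelfand pair.*

**Proof.** The coefficients of $U$-fixed vectors form a unital algebra closed under conjugation. Apply Theorem 4.1 at level $2n$ and the Stone–Weierstrass theorem, and average over $L\times L$. This shows that coefficients of $K$-fixed vectors approximate every continuous $K_{2n}$-bi-invariant function on $\mathcal O$. By Proposition 3.5, (3.2) holds for all such functions when $g,h$ are near $1$.

Let $f$ be a homogeneous $K_{2n}$-invariant polynomial on $\mathfrak m_{2n}$. Define $F(\exp(w)k)=f(w)$ for small $w\in\mathfrak m_{2n}$ and $k\in K_{2n}$. For $x\in\mathfrak m_n$ and $x'\in\mathfrak m_n^\theta$,
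$$\exp(\varepsilon x)\exp(\varepsilon x')\in\exp\bigl(\varepsilon(x+x')+\tfrac12\varepsilon^2[x,x']_{\mathfrak m}+O(\varepsilon^3)\bigr)K_{2n}.$$
The first order at which the two sides of (3.2) can differ therefore gives
$$\int_L df_{x+\mathrm{Ad}(l)x'}\bigl([x,\mathrm{Ad}(l)x']_{\mathfrak m}\bigr)\,dl=0.\tag{5.2}$$
The supports are orthogonal, so the bracket in (5.2) may be taken in $\mathfrak q$.

Extend the $\mathfrak m$-component of the bracket of $\mathfrak q$ to a biderivation $\{\,,\}$ of $S(\mathfrak m)$, and view $f$ as a linear functional on $S(\mathfrak m_{2n})$. The part of (5.2) of bidegree $(r,r')$ in $(x,x')$ says that $f$ annihilates $\{a,b^\theta\}$, where $a$ and $b^\theta$ are the $L$-averages of $x^r$ and $x'^{\,r'}$. Such averages span the $L$-invariants. Hence for $a,b\in S(\mathfrak m_n)^{K_n}$ the $U_{2n}$-average of $\{a,b^\theta\}$ is zero.

Now let $\xi=(\xi_1,\xi_2):V_{2n}\to V_n$ be a random matrix with independent standard Gaussian entries in $D$. Its law is invariant under $U_{2n}$, so $\mathbb E\,\xi\{a,b^\theta\}=0$. The map $\xi$ preserves $\{\,,\}$, and $\xi_1,\xi_2$ are independent. Thus
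$$\{Ta,Tb\}=0,\qquad\text{where }Ta=\mathbb E(\xi_1a).$$

In the polar decomposition $\xi_1=up$, the factor $u$ is Haar distributed on $U_n$ and independent of $p$. The factor $p$ acts on each $S^d(\mathfrak m_n)$ as a positive definite operator. So $T$ is the positive definite operator $\mathbb E(p)$ followed by projection on the $U_n$-invariants. It commutes with $L$, so it maps $S^d(\mathfrak m_n)^{K_n}$ bijectively to itself. Therefore $S(\mathfrak m_n)^{K_n}$ is Poisson commutative, and Proposition 2.8 applies. $\square$

## 6. Structure of the Factors

Throughout this section we assume that every $(Q_n,K_n)$ is a Gelfand pair. We first show that the compact group $L$ cannot compensate for a failure of commutativity in $\mathfrak q^+$. Then we read off the possible coordinate algebras.

### 6.1. Consequences of Poisson Commutativity.

**Lemma 6.1.** *$\mathfrak g^0$ acts on $M$ by skew operators.*

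**Proof.** Let $\{w_i\}$ be an orthonormal basis of $\mathfrak m^0$, and let $f\in S^2(\mathfrak q^1_n)$ be the sum of the squares of an orthonormal basis. Both $f$ and $\sum w_i^2$ are $K_n$-invariant. So
$$0=\{\textstyle\sum w_i^2,f\}=2\sum w_i\,(w_i\cdot f),$$
and each $w_i\cdot f=0$. Also $\mathfrak l\cdot f=0$. $\square$

Identify $\mathfrak q_n^+$ with its dual. For $t\in\mathfrak q^2_n$ let $U_t$ be its stabilizer in $U_n$. Define a skew operator $\Omega(t)$ on $\mathfrak q_n^1$ and a hermitian operator $h(t)$ on $V_n$ by
$$\langle\Omega(t)v,w\rangle=\langle t,[v,w]\rangle,\qquad \langle h(t)e,e\rangle=|e^*t|^2 .$$
Both commute with $U_t$, and $t$ is supported on $(\ker h(t))^\perp$. The Poisson bracket of polynomials on $\mathfrak q_n^+$ is
$$\{f,f'\}(v,t)=\langle\Omega(t)\nabla_vf,\nabla_vf'\rangle.$$

**Lemma 6.2.** *Let $W\subset\mathfrak q^1_n$ be a $U_t$-stable real subspace, and let $\varphi:W\to W^\perp$ be a $U_t$-map. Then $\Omega(t)W\subset W$ and $\varphi\,\Omega(t)|_W=0$.*

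**Proof.** At a point of a principal $K_n$-orbit in $\mathfrak q_n^+$, the gradients of the $K_n$-invariant polynomials span the normal space to that orbit. So this normal space is isotropic for the Poisson form. It has codimension at most $\dim L$ in the normal space to the $U_n$-orbit. Hence any matrix of Poisson brackets of $U_n$-invariant polynomials has rank at most $2\dim L$ at that point. By continuity this holds at every point.

Let $P$ be a symmetric operator on $\mathfrak q_n^1$ that commutes with $U_t$. By polynomial approximation and averaging, it is the value at $t$ of a $U_n$-equivariant polynomial map $t'\mapsto P(t')$ into the symmetric operators. The invariant $\frac12\langle P(t')v,v\rangle$ has $v$-gradient $Pv$ at $(v,t)$. So for all $n$, $v$ and $t$, the alternating form
$$(P,P')\mapsto\langle\Omega(t)Pv,P'v\rangle$$
on these operators has rank at most $2\dim L$.

We claim that the form vanishes. Suppose that it is nonzero on $(P,P')$, and let $E=(\ker h(t))^\perp$. Since $U(V_n\cap E^\perp)\subset U_t$, we may assume that $v$, $P$ and $P'$ are supported on $E$. At level $rn$ consider
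$$\tilde v=v\oplus\dots\oplus v,\qquad \tilde t=\lambda_1t\oplus\dots\oplus\lambda_rt,$$
where the $\lambda_i>0$ are chosen so that no two of the $\lambda_i^2h(t)$ share a nonzero eigenvalue. The stabilizer of $\tilde t$ preserves each of the $r$ copies of $E$. So it commutes with $P$ and $P'$ placed in any one copy. On these $2r$ operators the form has rank $2r$. This is impossible for $r>\dim L$, and the claim follows.

Since $v$ is arbitrary, the claim says that
$$P\,\Omega(t)P'=P'\,\Omega(t)P.\tag{6.3}$$
With $P'=1$ and $P$ the projection on $W$, we see that $\Omega(t)$ preserves $W$ and $W^\perp$. Now take $P'=\varphi+\varphi^T$ and apply (6.3) to a vector of $W$. The left side is $0$, and the right side is its image under $\varphi\,\Omega(t)$. $\square$

### 6.2. The Three Types.

Write $M_j=e_jM$ and $A_j=e_jA$. The factor $U[j]$ is passive just when $\beta(M_j,M)=0$.

**Proposition 6.4.** *If $U[j]$ is not passive then $e_j$ is central in $A$, and one of the following holds.*

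(Grassmann) *$A_j=D_j$, and $\beta$ is a definite hermitian form on $M_j$.*

(Exceptional) *$M_j=D_jm$ has dimension $1$ over $D_j$, and $A_j=D_j\oplus D_jy$ is given by a line of Table* (6.5) *with $b_0\in\{0,1,-1\}$.*

**(6.5)**

| | $D_j$ | relation, $d\in D_j$ | $y^*$ | $y^2$ | $ym$ | $\beta(m,m)$ |
|---|---|---|---|---|---|---|
| 1 | $\mathbb R$ | $yd=dy$ | $y$ | $b_0^2$ | $b_0m$ | $b_0+y$ |
| 2 | $\mathbb C$ | $yd=dy$ | $y$ | $b_0^2$ | $b_0m$ | $b_0+y$ |
| 3 | $\mathbb C$ | $yd=\bar dy$ | $y$ | $b_0^2$ | $b_0m$ | $b_0+y$ |
| 4 | $\mathbb H$ | $yd=dy$ | $-y$ | $-b_0^2$ | $-b_0\mathbf i\,m$ | $b_0+\mathbf iy$ |

**Proof.** The span $I$ of $\beta(M,M)$ is a two sided ideal of $A$.

*The case $\bar\beta(M_j,M)=0$.* Here $e_jI$ is a nonzero right ideal of $A$ contained in $D_j$. So $e_j\in e_jI$ and $A_j=D_j$. Applying the involution shows that $e_j$ is central.

Suppose that $\beta$ is not definite on $M_j$, and choose $m\ne0$ in $M_j$ with $\beta(m,m)=0$. If $m$ is in the radical of $\beta$, choose $m'\in M_j$ with $\beta(m',m')\ne0$. By (2.5), $\delta(m,m')$ is then nonzero and nilpotent on $M_j$. If $m$ is not in the radical, choose $m'$ with $\beta(m,m')=e_j$. Then $\delta(m,m')m=m$. Both conclusions contradict Lemma 6.1.

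*The case $\bar\beta(M_j,M)\neq0$.* By Lemma 6.2 every $\Omega(t)$ preserves $M_j^n$. So $\bar\beta(M_j,M_k)=0$ for $k\ne j$. If $\dim_{D_j}M_j\geqq2$, each copy $W$ of $V_n[j]$ in $M_j^n$ admits an injective $U_n$-map into $W^\perp$. Then Lemma 6.2 gives $\Omega(t)|_W=0$ for all $t$, contrary to hypothesis. So $M_j=D_jm$, and we identify $M_j^n$ with $V_n[j]$.

Decompose $\bar A$ into mutually orthogonal irreducible $D$-bimodules with involution. Choose a summand $\bar A_1$ in which $\bar\beta(m,m)$ has a nonzero component. Then $\bar A_1=e_j\bar A_1e_j$. We claim that $e_j\bar A=\bar A_1$.

Suppose that another summand has $e_j\bar A_2\ne0$, and take $n=3$. Choose $t_1$ with entries in $\bar A_1$, supported on the first two coordinates, such that $W=\Omega(t_1)V_3[j]$ is nonzero. Then $W$ lies in the first two coordinates, and $\Omega(t_1)$ is invertible on $W$. Choose $t_2$ with entries in $\bar A_2$, supported on two coordinates, such that $e_jt_2\neq0$. Then $h(t_2)$ is not scalar on $V_3[j]$.

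Replacing $t_2$ by a $U_3$-conjugate, we may assume that $h(t_2)$ sends some vector of $W$ to a vector with nonzero third coordinate. Then $h(t_2)|_W$, followed by projection on $W^\perp$, is a nonzero map $\varphi$. It commutes with $U_{t_1}\cap U_{t_2}$, which is the stabilizer of $t_1+\varepsilon t_2$ for every $\varepsilon\ne0$. Lemma 6.2 gives $\varphi\,\Omega(t_1+\varepsilon t_2)|_W=0$. Letting $\varepsilon\to0$ gives $\varphi=0$, a contradiction. This proves the claim, and shows that $e_j$ is central.

An irreducible $D_j$-bimodule with involution that contains a nonzero hermitian element has the form $D_jy$. The relation and $y^*$ are as in one of the four lines of (6.5), or else $D_j=\mathbb H$ with $y$ central and $y^*=y$. In that fifth case take $t=\mathbf iyE_{11}$. On the first coordinate of $V_n[j]$, the operator $\Omega(t)$ is a nonzero multiple of left multiplication by $\mathbf i$, and $U_t$ acts by left multiplication by unit complex numbers. Take $W=\mathbb C$ in that coordinate, and let $\varphi$ be right multiplication by $\mathbf j$. This contradicts Lemma 6.2, so the fifth case does not occur.

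It remains to normalize. The element $y^2$ is hermitian and commutes with $D_j$. In lines 3 and 4 this makes it real. In lines 1 and 2 the same follows from $\operatorname{Tr}(D_jy)=0$. Write $\beta(m,m)=b_0+b_1y$. Then $b_0$ is real and $b_1\ne0$. Moreover $b_1$ is real in lines 1 and 2, and imaginary in line 4. Rescaling $m$ and $y$ gives the last column of (6.5), with $b_0\in\{0,\pm1\}$. Finally write $ym=\mu m$ with $\mu\in D_j$. The identity $y\beta(m,m)=\mu\beta(m,m)$ then determines $\mu$ and $y^2$ as listed. $\square$

**Proof of Theorem 1.2.** By Proposition 5.1 the hypothesis of this section holds. Let $U[j]$ be non-passive. The algebra $\mathfrak s_j$ consists of the vectors over $M_j$, the matrices over $A_j$, and the $\mathfrak g^0$-components of their brackets.

The idempotent $e_j$ is central. So by (2.4), $\mathfrak s_j$ commutes with the vectors and matrices over $(1-e_j)M$ and $(1-e_j)A$. The terms $\tau$ and $\delta$ vanish there because they are invariant under the sign change in any one coordinate of $V[j]$. Also $\mathfrak s_j$ is stable under $\mathfrak g^0$. Hence it is an ideal centralized by the other factors of $U$.

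By Lemma 2.6, $\mathfrak s_j$ is a central extension of its image in $\mathfrak{gl}(X)$, and that image depends only on $(A_j,M_j,\beta)$. In the Grassmann case the image is $\mathfrak u(p+n;D_j)$ or $\mathfrak u(p,n;D_j)$ at level $n$, where $p=\dim_{D_j}M_j$.

In the exceptional case $b_0=0$ gives $y^2=0$ and $yM=0$. That is the nilpotent column of (1.3). The compact and noncompact entries in lines 1–4 of (1.3) have coordinate algebras $\mathbb R\oplus\mathbb R$, $\mathbb C\oplus\mathbb C$, $\mathrm{Mat}_2(\mathbb R)$ and $\mathrm{Mat}_2(\mathbb C)$. In each line they have $M_j\cong D_j$ and $\bar\beta\ne0$, and their forms $\beta$ differ by a sign. So they realize $b_0=\pm1$. $\square$

## 7. Return to the Direct Limit

We continue to assume that every $(Q_n,K_n)$ is a Gelfand pair, and we prove that $(G,K)$ is commutative. Call an index $j$ *reductive* if it is Grassmann, or exceptional with $b_0\ne0$. The plan is to undo the contraction at the reductive indices without losing the Gelfand property. The remaining indices do not affect the convolution.

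### 7.1. The Reductive Factors.

For a set $J$ of reductive indices let $G^J_n\subset G_n$ be the Lie subgroup generated by $G_0$, $U_n$ and the $\mathfrak s_j\cap\mathfrak g_n$ with $j\in J$. Let $\mathfrak n^J\subset\mathfrak q^+$ be the part that belongs to the indices outside $J$. As a subspace of $\mathfrak g$ it is stable under $G^J$, and the $\mathfrak s_j$ with $j\in J$ act trivially on it. Give it the bracket (2.7) and put
$$H_n^J=G_n^J\ltimes\exp\mathfrak n_n^J.$$
Thus $H_n^\emptyset=Q_n$.

**Proposition 7.1.** *$(H^J_n,K_n)$ is a Gelfand pair for every $J$ and every $n\geqq3$.*

**Proof.** Assume this for $J$, and adjoin a reductive index $j$. Drop the subscript $n$, and let $\mathfrak h$ be the Lie algebra of $H^{J\cup\{j\}}$.

The ideal $\mathfrak s_j$ is a central extension of a reductive Lie algebra. So the last term $\mathfrak r$ of its derived series is a semisimple ideal of $\mathfrak h$, and $\mathfrak h=\mathfrak r\oplus\mathfrak h''$. The action of $\mathfrak u[j]$ on $\mathfrak h/\mathfrak r$ is both nilpotent and semisimple. Hence $[\mathfrak h,\mathfrak u[j]]\subset\mathfrak r$.

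We work with simply connected groups, as Proposition 2.8 allows. The group $R$ of $\mathfrak r$ is of Type I. So an irreducible unitary representation for $\mathfrak h$ has the form $\pi\otimes\rho$, with $\pi$ irreducible for $\mathfrak r$ and $\rho$ irreducible for $\mathfrak h''$. We must show that its $\mathfrak k$-fixed space has dimension at most $1$.

*Grassmann case.* The element $-1\in U_n[j]$ defines an involution of $\mathfrak h$ whose $(-1)$-eigenspace is $\mathfrak p=M_j^n\subset\mathfrak r$. Write $\mathfrak r=\mathfrak r_0+\mathfrak p$. This is a riemannian symmetric decomposition, and $\mathfrak k\subset\mathfrak r_0\oplus\mathfrak h''$. The Lie algebra of $H^J$ is $(\mathfrak r_0\ltimes\mathfrak p)\oplus\mathfrak h''$, with $\mathfrak p$ made abelian.

Let $R_0$ be the simply connected group of $\mathfrak r_0$, and let $B$ be the centralizer in $R_0$ of a maximal abelian subspace $\mathfrak a\subset\mathfrak p$. Harish-Chandra's subquotient theorem [HC] implies that $\pi|_{R_0}$ is contained in $\mathrm{Ind}_B^{R_0}\sigma$ for some irreducible unitary $\sigma$. If $\mathfrak r$ is compact, apply that theorem to $\pi$ as a finite dimensional representation of the noncompact dual.

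A regular element $\nu\in\mathfrak a^*$ has stabilizer $B$. So $\pi^c=\mathrm{Ind}_{B\ltimes\mathfrak p}^{R_0\ltimes\mathfrak p}(\sigma\otimes e^{i\nu})$ is irreducible, and its restriction to $R_0$ is $\mathrm{Ind}_B^{R_0}\sigma$. By the induction hypothesis,
$$\dim(\pi\otimes\rho)^{\mathfrak k}\leqq\dim(\pi^c\otimes\rho)^{\mathfrak k}\leqq1.$$

*Exceptional case.* The projection of $\mathfrak u[j]$ to $\mathfrak h''$ is central, so it acts by scalars in $\rho$. Its projection to $\mathfrak r$ gives, up to real form, one of the pairs
$$(\mathfrak o(n+1)\oplus\mathfrak o(n),\mathfrak o(n)),\quad(\mathfrak{su}(n+1)\oplus\mathfrak{su}(n),\mathfrak u(n)),\quad(\mathfrak o(2n+1),\mathfrak u(n)),\quad(\mathfrak{su}(2n+1),\mathfrak{sp}(n)).$$
These are spherical, meaning that each character of the subalgebra occurs at most once in each irreducible finite dimensional representation. For the first two this is the classical branching rule, and for the last two see [Kr]. By Proposition 2.8, $(\mathfrak r+\mathfrak u[j],\mathfrak u[j])$ is a Gelfand pair. So the $\mathfrak u[j]$-fixed space of $\pi\otimes\rho$ is $\pi_0\otimes\rho$ with $\dim\pi_0\leqq1$.

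Let $\mathfrak h'$ be the sum of $\mathfrak g^0$ and the parts of $\mathfrak h$ that belong to the other indices, and let $\mathfrak k'=\mathfrak k\cap\mathfrak h'$. Table (1.3) shows that $\mathfrak h=\mathfrak r+\mathfrak u[j]+\mathfrak h'$. So $\mathfrak h'$ projects onto $\mathfrak h''$ modulo central elements, and it acts irreducibly on $\pi_0\otimes\rho$ when that space is nonzero.

Now $\mathfrak h'\oplus\mathfrak u[j]$ is a subalgebra of the Lie algebra of $H^J$, and it contains $\mathfrak k$. So $(\mathfrak h',\mathfrak k')$ is a Gelfand pair, and
$$\dim(\pi\otimes\rho)^{\mathfrak k}=\dim(\pi_0\otimes\rho)^{\mathfrak k'}\leqq1.\qquad\square$$

### 7.2. The Remaining Factors.

Let $J$ be the set of all reductive indices, and write $G_n^\sharp=H^J_n$ and $\mathfrak n=\mathfrak n^J$. Then $(G^\sharp,K)$ is a quadratic pair and a direct limit of Gelfand pairs. Define
$$\Phi:G^\sharp\to G,\qquad\Phi(g'\exp x)=g'\exp_Gx\qquad(g'\in G^J,\ x\in\mathfrak n).$$

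**Proposition 7.2.** *The map $\Phi$ is equivariant for left and right translation by $K$. At each level it is a local diffeomorphism at $1$. If $g\in G_n^\sharp$ and $h\in(G^\sharp_n)^\theta$, then*
$$\Phi(gh)=\Phi(g)\Phi(h),\qquad \Phi(hg)=\Phi(h)\Phi(g).$$

**Proof.** The group $G^J$ acts on $\mathfrak n$ in the same way in $G$ and in $G^\sharp$. So $\Phi$ is equivariant for left and right translation by $G^J$. Also $\mathfrak g_n=\mathfrak g_n^J\oplus\mathfrak n_n$. That proves the first two statements.

The group $G_n^J$ preserves both $\mathfrak n_n$ and $\mathfrak n_n^\theta$, and so does its $\theta$-conjugate. So it is enough to consider $g=\exp x$ and $h=\exp x'$ with $x\in\mathfrak n_n$ and $x'\in\mathfrak n_n^\theta$.

Every index outside $J$ is passive, or exceptional with $b_0=0$. By (2.4), the bracket $z=[x,x']$ in $\mathfrak g$ is a matrix with entries in the sum of the spaces $D_jy$ for those exceptional indices. So it agrees with the bracket (2.7). These entries annihilate $M$ and $\bar A$, and they occur only in positions that link $V_n$ with $\theta V_n$. Thus $z$ commutes with $x$ and $x'$ in $\mathfrak g$. Hence
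$$\exp x\exp x'=\exp(x+x'+\tfrac12z)$$
in both groups, and similarly in the other order. $\square$

**Proof of Theorem 1.1.** Proposition 3.5 gives (b) $\Rightarrow$ (a), and Proposition 5.1 gives (a) $\Rightarrow$ (c).

Assume (c). By Proposition 7.1, $(G^\sharp,K)$ is commutative. Let $F$ be continuous and $K_{2n}$-bi-invariant on $G_{2n}$. By Lemma 3.3, $F\circ\Phi$ extends from $G_{2n}^\sharp$ to $G^\sharp$, so it satisfies (3.2). By Proposition 7.2, $F$ satisfies (3.2) for $g,h\in\Phi(G_n^\sharp)$. That set is a neighborhood of $1$ in $G_n$. Lemma 3.4 now gives (b). $\square$

## 8. Pairs Without a Compact Factor

**Proof of Theorem 1.4.** When $L=\{1\}$,
$$S(\mathfrak m_n)^{K_n}=S(\mathfrak g^0)\otimes S(\mathfrak q_n^+)^{U_n}.$$
This algebra is Poisson commutative for all $n$ just when (ii) holds and every $S(\mathfrak q_n^+)^{U_n}$ is Poisson commutative. So (i) and (ii) are necessary, by Theorems 1.1 and 1.2.

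Conversely assume (i). Then $\mathfrak q_n^+$ is the direct sum of an abelian algebra and one algebra from the last column of (1.3) for each exceptional index. The summands are acted on by different factors of $U_n$. Each algebra in that column gives a Gelfand pair, since it is a central quotient of an entry of Vinberg's list ([V]; lines 1, 8, 5 and 9 of [W1, Table 13.4.1]). So $S(\mathfrak q_n^+)^{U_n}$ is Poisson commutative. Together with (ii) this gives condition (c) of Theorem 1.1.

Finally, for a Grassmann factor $\mathfrak g^0$ acts on $M_j$ through all of $\mathfrak u(p;\mathbb F)$. This algebra is abelian and preserves the Gram matrix of $p$ vectors only if $p=1$ and $\mathbb F\ne\mathbb H$. $\square$

We conclude with the pairs of [N1]. There $G$ is a finite product of infinite classical groups, and $K=U$ is embedded block diagonally. We take the identity blocks to be of finite size, and we take the connected component of $G_n/K_n$. The pair is called *pure* if $\mathfrak g^0=\mathfrak g^1=0$. Neretin's theorem says that pure pairs are spherical.

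**Corollary 8.1.** *Such a pair is spherical if and only if it is locally the product of a pure pair and of pairs from the following list:*

- *$(O(1+\infty),O(\infty))$, $(O(1,\infty),O(\infty))$, $(U(1+\infty),U(\infty))$ and $(U(1,\infty),U(\infty))$;*
- *the eight compact and noncompact series of Table* (1.3).

**Proof.** Here $C=\{1\}$, so the pair is reduced. Suppose that it is spherical. The coordinate algebra of a classical factor is simple as an algebra with involution. If that factor has $\mathfrak g^1\ne0$, the values of its form $\beta$ span a nonzero ideal, hence the whole coordinate algebra. So every $U[j]$ that acts on that factor is non-passive.

By Proposition 6.4, the classical factors acted on by a non-passive $U[j]$ are acted on by no other factor of $U$, and together they make up $\mathfrak s_j$. Theorems 1.2 and 1.4 put them in the list. The remaining factors form a pure pair.

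Conversely, a pure pair satisfies (3.2) because $g$ and $h^\theta$ commute. The listed pairs are limits of Gelfand pairs. A product of commutative pairs is commutative. $\square$

For example, the diagonal $U(\infty)$ is spherical in $U(\infty)\times U(\infty)\times U(\infty)$ and in $U(1+\infty)\times U(\infty)$, but not in $U(1+\infty)\times U(\infty)\times U(\infty)$. By Theorem 1.2, $Sp(1)\times Sp(\infty)$ is not spherical in $Sp(1+\infty)\times Sp(\infty)$.
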